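\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{cite,hyperref}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}

\title{Unit Distances in Colourings of Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that, if a complete Riemannian manifold of dimension $n\geq2$ has injectivity radius greater than one, then every colouring of its points with $n+1$ colours has a monochromatic pair at distance one. Neither the number of colours nor the bound on the injectivity radius can be improved. Thus, the statement conjectured by Simmons in 1976 for the round $2$-sphere holds regardless of dimension, topology and curvature. We also show that a typical surface of injectivity radius greater than $3/2$ has chromatic number exactly four.
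\end{abstract}

\section{Introduction}

Let $M$ be a complete Riemannian manifold with distance function $d$. We assume that $M$ is smooth, connected and without boundary, and a lower bound on the injectivity radius is understood to hold at each point. The colour classes in the following theorem may be arbitrary sets.

\begin{thm}
\label{th:main}
Suppose that $M$ has dimension $n\geq2$ and injectivity radius greater than $1$. Then, for every map $c:M\to\{1,\dots,n+1\}$, there are $x,y\in M$ with $d(x,y)=1$ and $c(x)=c(y)$.
\end{thm}

The \emph{unit distance graph} of $M$ has vertex set $M$, and two points are adjacent if their distance is $1$. We write $\chi(M)$ for its chromatic number. The Hadwiger--Nelson problem asks for $\chi(\mathbb{R}^2)$, which is at most seven. De~Grey~\cite{deGrey18} raised the lower bound from four to five, and a recent preprint~\cite{OpenAI26} raises it to six. In higher dimensions, Raiskii~\cite{Raiskii70} proved $\chi(\mathbb{R}^n)\geq n+2$, and Frankl and Wilson~\cite{FranklWilson81} obtained an exponential bound. For the corresponding questions in other metric spaces, see Kloeckner~\cite{Kloeckner15} and Parlier and Petit~\cite{ParlierPetit16}.

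The earlier results closest to Theorem~\ref{th:main} concern round spheres. There, the hypothesis says that the forbidden distance is less than the diameter. Under this hypothesis, Simmons~\cite{Simmons76} conjectured that the $2$-sphere needs four colours, and Lov\'asz~\cite{Lovasz83} proved that the $n$-sphere needs $n+1$. Simmons' conjecture was confirmed by Cherkashin and Voronov~\cite{CherkashinVoronov24}. Exact values for small spheres are the subject of their recent preprint~\cite{CherkashinVoronov26}, and we claim no novelty in the round case. Noel~\cite{Noel26} proved that, when the forbidden distance on the $2$-sphere is a right angle, even the circular chromatic number is four.

All of these spaces have constant curvature, and their isometries play a large role, both in constructions of finite subgraphs and in the reductions to measurable colourings of~\cite{OpenAI26,Davies26}. This leaves the question of how many colours are forced by dimension alone. To our knowledge, the answer was not known even for surfaces. Theorem~\ref{th:main} provides it in every dimension.

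\begin{thm}
\label{th:min}
For $n\geq2$, the minimum of $\chi(M)$ over all complete Riemannian $n$-manifolds of injectivity radius greater than $1$ is $n+2$.
\end{thm}

To see that $n+2$ is attained, project the facets of an inscribed regular simplex radially onto the round $n$-sphere. This gives $n+2$ closed sets, none of which contains an antipodal pair. They yield a proper colouring if the intrinsic diameter of the sphere, which is also its injectivity radius, is slightly more than $1$. If the diameter is exactly $1$, then the graph is a perfect matching, and so the hypothesis on the injectivity radius is sharp as well.

Our second result shows that the much larger chromatic numbers of Euclidean spaces are exceptional. Given a connected smooth manifold $M$, let $\mathcal{R}(M)$ be the set of complete smooth metrics on $M$ with injectivity radius greater than $1$, with the Whitney $C^\infty$ topology.

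\begin{thm}
\label{th:typical}
If $M$ has dimension $n\geq2$, then there is a dense $G_\delta$ set $\mathcal{T}\subseteq\mathcal{R}(M)$ such that every $g\in\mathcal{T}$ satisfies
\[n+2\leq\chi(M,g)\leq 2n+1.\]
If $n=2$ and $g\in\mathcal{T}$ has injectivity radius greater than $3/2$, then $\chi(M,g)=4$.
\end{thm}

For instance, there are arbitrarily small smooth perturbations of the Euclidean plane with chromatic number four. This is a Riemannian counterpart of the theorem of Alon, Buci\'c and Sauermann~\cite{AlonBucicSauermann25} that a typical normed plane has chromatic number four. For $n\geq3$, we determine the typical value only up to a factor of two.

In Section~\ref{sec:reduction}, we derive Theorem~\ref{th:main} from a statement about dense sets (Theorem~\ref{th:odd}) and a statement about open sets (Theorem~\ref{th:open}). The first is proved in Section~\ref{sec:dense}, where the Implicit Function Theorem moves an odd cycle until its vertices have neighbours in prescribed dense sets. This technique, and the idea of examining where each colour is dense, are due to Cherkashin and Voronov~\cite{CherkashinVoronov24} and were also used by Noel~\cite{Noel26}. The second is proved in Section~\ref{sec:open} by applying a form of the Borsuk--Ulam Theorem to a space of edges from which a set of small dimension has been deleted. Section~\ref{sec:typical} contains the proof of Theorem~\ref{th:typical}.

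\section{A Reduction to Open Sets}
\label{sec:reduction}

Until Section~\ref{sec:typical}, we fix $M$ as in Theorem~\ref{th:main}. Write $[k]:=\{1,\dots,k\}$. For $x\in M$ and $X\subseteq M$, define
\[N(x):=\{y\in M:d(x,y)=1\},\qquad N(X):=\bigcup_{x\in X}N(x).\]
We use some standard consequences of the bound on the injectivity radius; see, e.g.,~\cite{doCarmo92}. Every geodesic of length at most $1$ is the unique shortest path between its ends. For $y\in N(x)$, let $e(x,y)$ be the unit tangent vector at $x$ of the shortest path to $y$. The set $N(x)$ is a smooth hypersurface, and $y\mapsto e(x,y)$ is a diffeomorphism from it to the unit sphere of $T_xM$. The function $d$ is smooth near every adjacent pair $(x,y)$, and the gradient of $d(\cdot,y)$ at $x$ is $-e(x,y)$.

\begin{lem}
\label{lem:common}
Let $y_1,\dots,y_k\in N(x)$ be such that $e(x,y_1),\dots,e(x,y_k)$ are linearly independent, and let $V$ be an open set containing $x$. If $y_i'$ is close enough to $y_i$ for all $i\in[k]$, then $y_1',\dots,y_k'$ have a common neighbour in $V$.
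\end{lem}

\begin{proof}
The map $z\mapsto(d(z,y_1),\dots,d(z,y_k))$ is a submersion at $x$. Apply the Implicit Function Theorem with $y_1,\dots,y_k$ as parameters.
\end{proof}

The case $k=1$ shows that $N(V)$ is open whenever $V$ is open.

\begin{lem}
\label{lem:even}
Any two points of $M$ are joined by a walk of even length.
\end{lem}

\begin{proof}
Given $x\in M$, choose $y\in N(x)$ and $z\in N(y)$ so that $e(y,x)$ and $e(y,z)$ are linearly independent. By Lemma~\ref{lem:common}, every $x'$ close to $x$ has a common neighbour $y'$ with $z$, and then $x,y,z,y',x'$ is a walk of length four. Being joined by an even walk is therefore an equivalence relation with open classes. As $M$ is connected, there is only one class.
\end{proof}

The next two theorems are proved in Sections~\ref{sec:dense} and~\ref{sec:open}, respectively. Given sets $P_1,\dots,P_{n+1}\subseteq M$ and $I\subseteq[n+1]$, we write $P_I:=\bigcap_{i\in I}P_i$, with $P_\emptyset:=M$.

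\begin{thm}
\label{th:odd}
If $D_1,\dots,D_{n-1}$ are dense in $M$, then there is an odd cycle whose vertices all lie in $N(D_1)\cap\dots\cap N(D_{n-1})$.
\end{thm}

\begin{thm}
\label{th:open}
Let $P_1,\dots,P_{n+1}$ be open subsets of $M$ with empty intersection. Then there exist $I\subsetneq[n+1]$ and a connected set $Y\subseteq N(P_I)$ with more than one point such that $Y\cap P_j=\emptyset$ for all $j\notin I$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Assume that $c:M\to[n+1]$ is a proper colouring. For each $i\in[n+1]$, let $U_i$ be the interior of the closure of $c^{-1}(i)$, and let $P_i:=N(U_i)$. These sets are open. We claim that, for every $I\subsetneq[n+1]$,
\begin{equation}
\label{eq:dense}
\{x\in P_I:c(x)\notin I\}\text{ is dense in }P_I.
\end{equation}
Let $x\in P_I$. For $i\in I$, the vectors $e(x,y)$ with $y\in N(x)\cap U_i$ form a non-empty open subset of the unit sphere, and so they span $T_xM$. Since $|I|\leq n$, we can choose points $y_i\in N(x)\cap U_i$ for $i\in I$, one at a time, so that the vectors $e(x,y_i)$ are linearly independent. There are points of colour $i$ arbitrarily close to $y_i$. Hence, by Lemma~\ref{lem:common}, there are points arbitrarily close to $x$ with a neighbour of every colour in $I$. This proves~\eqref{eq:dense}.

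Next, we show that the open set $P:=P_{[n+1]}$ is empty. For each $j$, applying~\eqref{eq:dense} with $I=[n+1]\setminus\{j\}$ shows that colour $j$ is dense in $P$. Thus, $P\subseteq U_j$ for all $j$, which gives $N(P)\subseteq P$. If $P\neq\emptyset$, then $P=M$ by Lemma~\ref{lem:even}, and so every colour class is dense in $M$. Theorem~\ref{th:odd} now gives an odd cycle in which each vertex has neighbours of colours $1,\dots,n-1$. Only two colours are left for this cycle, which is impossible. So, $P=\emptyset$.

Let $I$ and $Y$ be as in Theorem~\ref{th:open}. Fix $y\in Y$ and a point $z_0$ of the set $O:=N(y)\cap P_I$, which is non-empty and open in $N(y)$. If a point $y'$ satisfies $O\subseteq N(y')$, then the hypersurfaces $N(y)$ and $N(y')$ have the same normal line at $z_0$, and so $e(z_0,y')=\pm e(z_0,y)$. There are at most two such points $y'$, whereas $Y$ is infinite. Therefore, there exist $y'\in Y$ and $z\in O$ with $d(z,y')\neq1$. By moving $z$ slightly along the geodesic from $y$, in the appropriate direction, we see that the open set
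\[V:=\{x\in P_I:(d(x,y)-1)(d(x,y')-1)<0\}\]
is non-empty. Since $Y$ is connected, every point of $V$ has a neighbour in $Y$.

By~\eqref{eq:dense}, the sets $V\cap c^{-1}(j)$ for $j\notin I$ have a union that is dense in $V$. There are finitely many of them, and so they cannot all be nowhere dense. It follows that $V$ meets $U_j$ for some $j\notin I$. But then $Y$ meets $N(U_j)=P_j$, contrary to the choice of $Y$.
\end{proof}

\section{Common Neighbourhoods of Dense Sets}
\label{sec:dense}

We attach $n-1$ pendant edges to each vertex of an odd closed walk. The directions of these edges are at our disposal, and we choose them so that the relevant derivative is invertible.

\begin{proof}[Proof of Theorem~\ref{th:odd}]
Choose a walk $v_0,v_1,v_2$ such that $e(v_1,v_0)$ and $e(v_1,v_2)$ are linearly independent. Using Lemma~\ref{lem:even}, continue it with an even walk from $v_2$ to $v_1$, followed by the edge from $v_1$ to $v_0$. The result is a closed walk $v_0,\dots,v_{m-1}$ of odd length $m$, with indices taken modulo $m$.

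Put $a_j:=e(v_j,v_{j+1})$ and $b_j:=e(v_j,v_{j-1})$. Since $a_1$ and $b_1$ are linearly independent, there are unit vectors $t_j\in T_{v_j}M$ such that
\[\langle t_j,a_j\rangle\neq0\ \text{ for all }j,\qquad\text{and}\qquad\langle t_1,b_1\rangle=0.\]
For each $j$, choose $w_{j,1},\dots,w_{j,n-1}\in N(v_j)$ so that the vectors $e(v_j,w_{j,i})$ form a basis of $t_j^\perp$. Consider the $mn$ equations
\begin{equation}
\label{eq:system}
d(x_j,y_{j,i})=1,\qquad d(x_j,x_{j+1})=1\qquad(0\leq j<m,\ 1\leq i<n)
\end{equation}
in the unknown $(x_0,\dots,x_{m-1})\in M^m$, with the points $y_{j,i}$ as parameters. The $x_j$ are separate variables even if the walk repeats a vertex. The equations hold when $x_j=v_j$ and $y_{j,i}=w_{j,i}$.

We check that the derivative with respect to the unknown is invertible at this solution. Let $(\xi_0,\dots,\xi_{m-1})$ be in its kernel. The equations of the first kind give $\xi_j=s_jt_j$ for some $s_j\in\mathbb{R}$. Those of the second kind then give
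\[s_j\langle t_j,a_j\rangle+s_{j+1}\langle t_{j+1},b_{j+1}\rangle=0.\]
Taking $j=0$ yields $s_0=0$. Taking $j=m-1,m-2,\dots,1$ in turn yields $s_j=0$ for all $j$. So, the kernel is trivial, and the derivative is invertible because $M^m$ has dimension $mn$.

By the Implicit Function Theorem, the system~\eqref{eq:system} has a solution whenever each $y_{j,i}$ is close enough to $w_{j,i}$. We may take $y_{j,i}\in D_i$. Then $x_0,\dots,x_{m-1}$ is an odd closed walk in $N(D_1)\cap\dots\cap N(D_{n-1})$, and a shortest such walk is an odd cycle.
\end{proof}

\section{Open Sets with Empty Intersection}
\label{sec:open}

Homology is singular with coefficients in $\mathbb{Z}/2$, and $\dim$ denotes covering dimension. We use the following facts about separable metric spaces; see~\cite{HurewiczWallman41}. A locally compact totally disconnected space has a base of compact open sets, and so has dimension at most $0$. Its product with $\mathbb{R}^k$ has dimension at most $k$. Any subset of a countable union of compact sets of dimension at most $k$ has dimension at most $k$.

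The next lemma records two standard consequences of the Alexander duality isomorphism $H_i(W,W\setminus A)\cong\check H_c^{k-i}(A)$.

\begin{lem}[See, e.g.,~{\cite[Chapter~VIII]{Dold72}}]
\label{lem:duality}
Let $A$ be a closed subset of a $k$-manifold $W$.
\begin{enumerate}
\item[(a)] If $\dim A\leq a$, then $H_i(W,W\setminus A)=0$ for all $i<k-a$.
\item[(b)] The group $H_k(W,W\setminus A)$ is isomorphic to the group of compactly supported locally constant functions $A\to\mathbb{Z}/2$. The map induced by the inclusion of an open subset of $W$ corresponds to extension by zero.
\end{enumerate}
\end{lem}

We also need a homological version of the Borsuk--Ulam Theorem; cf.~Walker~\cite{Walker83}. We include the standard argument. Here, $S^k$ is the unit $k$-sphere and $k\geq1$.

\begin{lem}
\label{lem:BU}
Let $W$ be a non-empty space with a continuous involution $\tau$ such that $\tilde H_i(W)=0$ for all $i<k$. If $G:W\to S^k$ is continuous and $G\circ\tau=-G$, then $G$ induces a non-zero map on $H_k$.
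\end{lem}

\begin{proof}
Starting with a single point $c_0$, the hypothesis lets us choose $i$-chains $c_i$ in $W$ with $\partial c_i=(1+\tau)c_{i-1}$ for $1\leq i\leq k$. The image $z_i$ of $Gc_i$ in $\mathbb{RP}^k$ is a cycle, and the connecting homomorphism in the transfer sequence of the double cover $S^k\to\mathbb{RP}^k$ sends $[z_i]$ to $[z_{i-1}]$. As $[z_0]\neq0$, we have $[z_k]\neq0$. The transfer $H_k(\mathbb{RP}^k)\to H_k(S^k)$ is injective because $H_{k+1}(\mathbb{RP}^k)=0$, and it sends $[z_k]$ to $G_*[(1+\tau)c_k]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:open}]
For $x\in M$, let $L(x):=\{i:x\in P_i\}$, which is a proper subset of $[n+1]$. For $I\subsetneq[n+1]$, define
\[X_I:=\{x\in N(P_I):L(x)\subseteq I\}.\]
This set is closed in the open set $N(P_I)$, and so it is locally compact. If the theorem fails, then every $X_I$ is totally disconnected, and hence $\dim X_I\leq0$. Assume that this is so. In particular, this applies to the closed set
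\[Z:=X_\emptyset=M\setminus(P_1\cup\dots\cup P_{n+1}).\]

Choose continuous functions $f_i:M\to[0,1]$ which are positive exactly on $P_i$. Identify $S^{n-1}$ with the unit sphere of the hyperplane in $\mathbb{R}^{n+1}$ on which the coordinates sum to zero. For $x\notin Z$, the vector $(f_1(x),\dots,f_{n+1}(x))$ has both a zero coordinate and a positive coordinate. Projecting it orthogonally onto the hyperplane and normalizing gives a continuous map
\[F:M\setminus Z\to S^{n-1}.\]
The point $F(x)$ determines $L(x)$, as the set of indices at which $F(x)$ does not attain its minimum coordinate. Fix $o\in M$ and let $B$ be the open ball of radius $1$ about $o$, which is diffeomorphic to $\mathbb{R}^n$. We obtain a contradiction by computing
\begin{equation}
\label{eq:map}
F_*:H_{n-1}(B\setminus Z)\to H_{n-1}(S^{n-1})
\end{equation}
in two ways.

First, we show that~\eqref{eq:map} is non-zero. Let $T$ be the unit tangent bundle over the open ball of radius $1/2$ about $o$. Thus, $T\cong\mathbb{R}^n\times S^{n-1}$. For $v\in T$, define
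\[p(v):=\exp(-v/2),\qquad q(v):=\exp(v/2)=p(-v).\]
These are adjacent points of $B$. Each of $p$ and $q$ is a submersion, being a fixed-time map of the geodesic flow followed by the bundle projection. Let
\[W:=\{v\in T:p(v)\notin Z,\ q(v)\notin Z\text{ and }F(p(v))\neq F(q(v))\}.\]
This set is open and invariant under $v\mapsto-v$.

If $F(p(v))=F(q(v))$, then $L(p(v))$ and $L(q(v))$ are the same set $I$. In this case, $q(v)\in P_I$, and so $p(v)\in X_I$. Therefore,
\[T\setminus W\subseteq\bigcup_{I\subsetneq[n+1]}\left(p^{-1}(X_I)\cup q^{-1}(X_I)\right).\]
Each preimage on the right is locally homeomorphic to an open subset of $X_I\times\mathbb{R}^{n-1}$, and so it is a countable union of compact sets of dimension at most $n-1$. Hence, $\dim(T\setminus W)\leq n-1$. Since $T$ has dimension $2n-1$, Lemma~\ref{lem:duality}(a) gives $H_i(T,W)=0$ for all $i\leq n-1$. By the exact sequence of the pair, $W$ is non-empty and $\tilde H_i(W)=0$ for all $i\leq n-2$. We can thus apply Lemma~\ref{lem:BU} to the odd map
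\[G:W\to S^{n-1},\qquad G(v):=\frac{F(p(v))-F(q(v))}{\|F(p(v))-F(q(v))\|},\]
and conclude that it is non-zero on $H_{n-1}$. As $\langle G(v),F(p(v))\rangle>0$ for all $v\in W$, the map $G$ is homotopic to $F\circ p$. This composition factors through $B\setminus Z$, and so~\eqref{eq:map} is non-zero.

Second, we show that~\eqref{eq:map} is zero. Let $V_i:=B\cap N(P_i)$. For any $x\in B$, the sphere $N(x)$ is connected and has more than one point, and so it is not contained in $Z$. Thus, the open sets $V_1,\dots,V_{n+1}$ cover $B$. Every compact open subset of $Z\cap B$ can be partitioned into finitely many compact open subsets, each lying in some $V_i$. By Lemma~\ref{lem:duality}(b), the group $H_n(B,B\setminus Z)$ is generated by the images of the groups $H_n(V_i,V_i\setminus Z)$.

The set $V_i\cap X_{\{i\}}$ is closed in $V_i$, contains $V_i\cap Z$ and has dimension at most $0$. Lemma~\ref{lem:duality}(a) gives $H_{n-1}(V_i\setminus Z,V_i\setminus X_{\{i\}})=0$. By the exact sequence of the triple, the map
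\[H_n(V_i,V_i\setminus X_{\{i\}})\to H_n(V_i,V_i\setminus Z)\]
is surjective. Also, the boundary map $H_n(B,B\setminus Z)\to H_{n-1}(B\setminus Z)$ is surjective because $H_{n-1}(B)=0$. Together, these facts show that $H_{n-1}(B\setminus Z)$ is generated by cycles, each of which lies in one of the sets $V_i\setminus X_{\{i\}}$.

No point $x$ of $V_i\setminus X_{\{i\}}$ has $L(x)=\{i\}$. So, on this set, $F$ omits the point of $S^{n-1}$ whose $i$th coordinate is positive and whose other coordinates are all equal. A map to $S^{n-1}$ that omits a point is null-homotopic. Therefore,~\eqref{eq:map} vanishes on a generating set, which is the desired contradiction.
\end{proof}

\section{Typical Metrics}
\label{sec:typical}

In this section, the metric varies. Smooth metrics on $M$ form a Baire space in the Whitney $C^\infty$ topology; see~\cite[Chapter~2]{Hirsch76}. The subset $\mathcal{R}(M)$ is open, and so it is also a Baire space. Indeed, a metric within a constant factor of a complete metric is complete. For a complete metric, the injectivity radius at $x$ exceeds $1$ precisely when $\exp_x$ embeds the closed unit ball. This condition persists, uniformly for $x$ in a compact set, under changes of the metric that are $C^2$-small on the $2$-neighbourhood of that set.

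The upper bounds come from a dimension count: $k$ points have $nk$ degrees of freedom, and so they should span at most $nk$ edges. The only obstacle to varying the lengths of the edges independently is a closed geodesic of integer length. We allow a closed geodesic to be traversed more than once.

\begin{lem}
\label{lem:closed}
Let $g\in\mathcal{R}(M)$, let $K\subseteq M$ be compact and let $\ell$ be a positive integer. There are metrics arbitrarily close to $g$ for which no closed geodesic meeting $K$ has length in $[\ell]$.
\end{lem}

\begin{proof}
The length of any closed geodesic of $g$ is a critical value of one of the functions
\[(x_1,\dots,x_r)\mapsto d(x_1,x_2)+\dots+d(x_{r-1},x_r)+d(x_r,x_1),\]
restricted to the open set on which all terms lie in $(0,1)$. These functions are smooth. By Sard's Theorem, the set $\Lambda$ of these lengths has measure zero.

Let $f$ be a smooth compactly supported function equal to $1$ on the $(\ell+1)$-neighbourhood of $K$. For small $t$, a closed geodesic of $e^{2tf}g$ that meets $K$ and has length $j\in[\ell]$ stays in this neighbourhood. It is then a closed geodesic of $g$ of length $e^{-t}j$. So, it suffices to take a small $t$ with $e^{-t}j\notin\Lambda$ for all $j\in[\ell]$.
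\end{proof}

\begin{lem}
\label{lem:count}
Let $H$ be a graph on $[k]$ with $m>nk$ edges, and let $Q\subseteq M^k$ be a compact set of tuples of distinct points. Let $\mathcal{U}(H,Q)$ be the set of metrics in $\mathcal{R}(M)$ for which no $x\in Q$ satisfies $d(x_u,x_v)=1$ for all $uv\in E(H)$. Then $\mathcal{U}(H,Q)$ is open and dense in $\mathcal{R}(M)$.
\end{lem}

\begin{proof}
Openness holds because $Q$ is compact and distances depend continuously on the metric. For density, let $g\in\mathcal{R}(M)$. By Lemma~\ref{lem:closed}, we may assume that no closed geodesic of length in $[2m]$ passes through a coordinate of a tuple in $Q$. Let $Q_0$ be the compact set of tuples in $Q$ for which all edges of $H$ have length $1$ with respect to $g$.

Fix $x\in Q_0$. For $uv\in E(H)$, let $\mu_{uv}$ be arc length measure on the shortest path from $x_u$ to $x_v$. We claim that these measures are linearly independent. Suppose that $\sum c_{uv}\mu_{uv}=0$, and consider an edge $uv$ with $c_{uv}\neq0$. Extend its path a little beyond $x_v$. Along this extended geodesic, $c_{uv}\mu_{uv}$ has a density with a jump at $x_v$. The jump must be cancelled by another edge whose path ends at $x_v$ and runs along the same geodesic. All the paths have length $1$ and the coordinates of $x$ are distinct, and so this is an edge $vw$ which continues the geodesic and satisfies $c_{vw}=c_{uv}$. Repeating the argument, we traverse some edge twice in the same direction within $2m$ steps. This gives a closed geodesic of length in $[2m]$ through a coordinate of $x$, contrary to our assumption.

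By the claim and the compactness of $Q_0$, there are smooth compactly supported functions $f_1,\dots,f_r$ such that the matrix $\left(\int f_i\,d\mu_{uv}\right)$ has rank $m$ for every $x\in Q_0$. For $t\in\mathbb{R}^r$, define
\[g_t:=e^{2(t_1f_1+\dots+t_rf_r)}g,\qquad\Phi(t,x):=\left(d_{g_t}(x_u,x_v)\right)_{uv\in E(H)}.\]
The map $\Phi$ is smooth near $\{0\}\times Q_0$. By the first variation formula, its derivative with respect to $t$ on this set is the above matrix. Thus, $\Phi$ is a submersion on an open neighbourhood $\Omega$ of $\{0\}\times Q_0$. The solutions of $\Phi(t,x)=(1,\dots,1)$ in $\Omega$ form a manifold of dimension $r+nk-m<r$, whose projection to $\mathbb{R}^r$ has measure zero. When $t$ is small, every solution with $x\in Q$ lies in $\Omega$, by compactness. So, $g_t\in\mathcal{U}(H,Q)$ for almost every small $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:typical}]
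The lower bounds follow from Theorem~\ref{th:main}. For each $k$, write the set of $k$-tuples of distinct points of $M$ as a countable union of compact sets. Let $\mathcal{T}$ be the intersection of the countably many sets $\mathcal{U}(H,Q)$ in which $Q$ is one of these compact sets and $H$ is as in Lemma~\ref{lem:count}. Then $\mathcal{T}$ is a dense $G_\delta$ set. For $g\in\mathcal{T}$, every finite subgraph of the unit distance graph has average degree at most $2n$, and so it can be greedily coloured with $2n+1$ colours. The de~Bruijn--Erd\H{o}s Theorem~\cite{deBruijnErdos51} gives $\chi(M,g)\leq2n+1$.

Now let $n=2$, and suppose that $g\in\mathcal{T}$ has injectivity radius greater than $3/2$ and that $\chi(M,g)>4$. A minimal finite subgraph which is not $4$-colourable is connected and has minimum degree at least four. Its average degree is at most four, and so it is $4$-regular. By Brooks' Theorem~\cite{Brooks41}, it is $K_5$.

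Draw the edges of this $K_5$ as shortest paths. They all lie in the closed ball of radius $3/2$ about one of the vertices, which is a disc. Two edges $ab$ and $ac$ meet only at $a$, since otherwise they would share an initial segment and we would have $b=c$. If two edges $ab$ and $a'b'$ with no common end met at a point $z$, then
\[2=d(a,a')+d(b,b')\leq d(a,z)+d(z,a')+d(b,z)+d(z,b')=2.\]
So, $z$ would lie on both $ab$ and $aa'$, forcing $z=a$. But $a$ is not on $a'b'$, because $d(a',a)+d(a,b')=2$. We have thus embedded $K_5$ in a disc, which is impossible.
\end{proof}

\end{document}
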